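\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbf{Z}}\newcommand\Q{\mathbf{Q}}\newcommand\C{\mathbf{C}}
\renewcommand\P{\mathbf{P}}\newcommand\e{\mathbf{e}}
\newcommand\K{\mathcal{K}}\newcommand\eps{\varepsilon}
\newcommand\rk{\operatorname{rk}}\newcommand\rank{\operatorname{rank}}
\renewcommand\div{\operatorname{div}}

\title{Klein's equations for abelian varieties and theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the addition formula, the theta functions of a polarization of type $(d_1,\dots,d_g)$ form matrices $(\theta_{x+y+c}\theta_{x-y})_{x,y}$ of rank at most $2^g$. For $g=1$ this gives Klein's quartic equations, which by V\'elu's theorem define the modular curves of prime level. We prove a converse of the addition formula in every dimension. If $d_1$, odd or even, exceeds a bound depending only on $g$, then a vector consists of theta values if and only if these rank conditions hold and its Heisenberg orbit is in general position. We also show that the solutions of any bounded rank, on finite abelian groups or on $\Z$ and in any characteristic, come from commutative algebraic groups.
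\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a diagonal matrix with positive integer entries $d_1\mid\dots\mid d_g$, and put $\Gamma_D=\Z^g/D\Z^g$. By a \emph{theta vector} of type $D$ we mean a nonzero vector proportional to $(\theta_x(z,\Omega))_{x\in\Gamma_D}$, where
\begin{equation}\label{eq:theta}
\theta_x(z,\Omega)=\sum_{n\in x+D\Z^g}\e\bigl(\tfrac12\Omega[n]+n\cdot z\bigr).
\end{equation}
Here $z\in\C^g$, $\Omega$ is in the Siegel upper half space, $\Omega[n]={}^tn\Omega n$, and $\e(t)=e^{2\pi it}$. If $d_1\ge3$, the theta vectors with given $\Omega$ are the points of an abelian variety in $\P^{|\Gamma_D|-1}$, which for $g=1$ is an elliptic normal curve. As $\Omega$ varies they fill out the image of the universal abelian variety, and the theta constants fill out the image of the moduli space. Our problem is to recognize these vectors by equations.

The first example is $g=1$, $D=7$. The odd theta constants $a_x=-a_{-x}$ make the skew matrix
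\[
(a_{x+y}a_{x-y})_{0\le x,y\le3}=
\begin{pmatrix}
0&-a_1^2&-a_2^2&-a_3^2\\
a_1^2&0&-a_1a_3&a_2a_3\\
a_2^2&a_1a_3&0&a_1a_2\\
a_3^2&-a_2a_3&-a_1a_2&0
\end{pmatrix}
\]
singular, and its Pfaffian is Klein's quartic. Klein \cite{Klein} found the corresponding equations at all odd levels, and V\'elu \cite{Velu} proved that at prime level they define the modular curve; see also \cite{AR}. Kaneko and Kuwata \cite{KK} treat even levels. They raise the question whether their quartics define the modular curve, and find four extraneous lines at level~$6$.

In higher dimension, Mumford \cite{Mumford} proved for $8\mid d_1$ that the moduli space is an open subset of the locus defined by Riemann's relations; see \cite{DL,RR} for recent accounts. That theorem does not identify the open subset, and its method needs the translations by $2$-torsion points, so it does not apply at odd level. Gross and Popescu \cite{GP} used matrices like the one above to study abelian surfaces of type $(1,d)$. The obstacle to a converse is that the equations are heavily overdetermined. A solution is a finite list of numbers, and no count of dimensions produces a variety through it.

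We now state what is proved here. For a function $f$ on an abelian group $\Gamma$ and $c\in\Gamma$, let $M_c(f)$ be the matrix $\bigl(f(x+y+c)f(x-y)\bigr)_{x,y\in\Gamma}$. The Heisenberg translates of $f$ are the functions $x\mapsto\chi(x)f(x+u)$, indexed by the pairs consisting of $u\in\Gamma$ and a character $\chi$. Our main result (Theorem~\ref{thm:main}) is that for every $g$ there is an integer $m$ with the following property.

\smallskip
\emph{If $d_1>m$, then $a\in\C^{\Gamma_D}$ is a theta vector if and only if every $M_c(a)$ has rank at most $2^g$ and any $m$ Heisenberg translates of $a$ are linearly independent.}
\smallskip

Adding the equations $a_{-x}=\pm a_x$, we obtain exactly the theta constants (Corollary~\ref{cor:null}). The statement resembles Castelnuovo's lemma, in which points in general position that impose few conditions on quadrics are forced onto a rational normal curve.

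The method applies to any rank. On a finite abelian group, a function whose matrices $M_c$ have bounded rank is given, on the cosets of a suitable subgroup, by sections of line bundles on commutative algebraic groups, and its addition formula extends to those groups (Theorem~\ref{thm:finite}). The same holds on $\Z$ (Theorem~\ref{thm:Z}). Such sequences include Ward's elliptic divisibility sequences \cite{Ward}. They are called hyperelliptic sequences, and have been studied in small rank by Bykovskii and Illarionov \cite{Byk,Ill}.

Our results are set-theoretic, and the bounds come from a compactness argument. We give no value for $m$, and small levels are not settled.

In \S\ref{sec:support} we control the zeros of a solution by means of Freiman's theorem. In \S\ref{sec:group} we construct an algebraic group and a divisor from a solution on a divisible group. This step is modelled on Barsotti's work on formal power series \cite{Barsotti}, and our notion of theta function is close to Breen's \cite{Breen}. In \S\ref{sec:finite} we pass to finite groups by ultraproducts, as is done for approximate groups in \cite{Hru}. The rank $2^g$ is shown to be minimal in \S\ref{sec:minimal}, the main theorem is proved in \S\ref{sec:main}, and \S\ref{sec:examples} compares it with the classical equations.

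\section{Preliminaries}

Through \S\ref{sec:finite}, $k$ is an algebraically closed field of any characteristic. The letters $G,G'$ denote smooth connected commutative algebraic groups over $k$, the letter $B$ denotes an abelian variety, and $\tau_y$ is the translation by $y$.

\subsection{Klein matrices}

\begin{definition}
Let $\Gamma$ be an abelian group and $f:\Gamma\to k$. We call
\[
M_c(f)=\bigl(f(x+y+c)f(x-y)\bigr)_{x,y\in\Gamma}\qquad(c\in\Gamma)
\]
the \emph{Klein matrices} of $f$. The \emph{rank} of $f$ is $\rk f=\sum_{c\in\Gamma/2\Gamma}\rank M_c(f)$.
\end{definition}

The substitution $(x,y)\mapsto(x+t,y+t)$ shows that $\rank M_c(f)$ depends only on $c\bmod2\Gamma$. It does not change when $f$ is translated.

\subsection{Commutative algebraic groups}

We use three standard facts; see \cite{Brion} and \cite[\S5.1]{BLR}.
\begin{itemize}
\item (Rosenlicht) An invertible regular function on a product of irreducible varieties is a product of invertible functions on the factors.
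\item (Weil) Let $V$ be an irreducible variety with a commutative and associative rational law $+$ such that $(x,y)\mapsto(x+y,y)$ is birational. Then $(V,+)$ is birationally isomorphic to an algebraic group.
\item If $\pi:G\to B$ is a surjective homomorphism and $L$ is a line bundle on $B$, then $H^0(G,\pi^*L)$ is a union of finite dimensional algebraic representations of $\ker\pi$.
\end{itemize}

\begin{lemma}\label{lem:groups}
\begin{enumerate}
\item Let $\pi:G\to B$ be a homomorphism, $P\in\operatorname{Pic}^0(B)$, and $\sigma$ a nowhere vanishing section of $\pi^*P$. For every $y\in G$, the quotient $\tau_y^*\sigma/\sigma$ is the pullback of a trivialization of $\tau_{\pi(y)}^*P\otimes P^{-1}$.
\item For every effective divisor $Z$ on $G$ there are a surjective homomorphism $\pi:G\to B$ and an ample $L$ on $B$ with $\mathcal O(Z)\simeq\pi^*L$. We allow $B=0$.
\end{enumerate}
\end{lemma}

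\begin{proof}
(1) \ Through the isomorphism $P_{x+y}\simeq P_x\otimes P_y$, the quotient $\sigma(x+y)/\sigma(x)\sigma(y)$ is an invertible function on $G\times G$. It is constant on the two axes, hence constant.

(2) \ By Chevalley's theorem, $G$ is an extension of an abelian variety $B_0$ by a connected affine group $R$. Since $R$ is solvable, $G\to B_0$ is locally trivial for the Zariski topology, with fibre an open subset of an affine space. Thus $\mathcal O(Z)$ comes from $B_0$. The group $R$ has an eigenvector in $H^0(G,\mathcal O(Z))$, whose divisor is the pullback of an effective divisor on $B_0$. Any such divisor is the pullback of an ample divisor on a quotient of $B_0$.
\end{proof}

\subsection{Theta functions on an abstract group}

Let $H$ be an abelian group, $\psi:H\to B(k)$ a homomorphism, and $L$ a line bundle on $B$. A \emph{frame} of $L$ along $\psi$ is a choice of nonzero vectors $\eps(x)\in L_{\psi(x)}$ for $x\in H$. Its second difference
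\[
\beta_{u,v}(x)=\frac{\eps(x)\,\eps(x+u+v)}{\eps(x+u)\,\eps(x+v)}\qquad(u,v\in H)
\]
lies in the fibre at $\psi(x)$ of a line bundle on $B$ that is trivial by the theorem of the square. As $B$ is complete, it makes sense to say that $\beta_{u,v}$ is constant. If this holds for all $u,v$, we call $\eps$ \emph{quadratic}. By the theorem of the cube, this is an identity in three variables $(x,u,v)$.

Let $\pi:G\to B$ be surjective, and let $s,s'\in H^0(G,\pi^*L)$. By the seesaw principle, $s(x+y)s'(x-y)$ may be regarded as an element of
\[
H^0(G,\pi^*L^2)\otimes H^0\bigl(G,\pi^*(L\otimes[-1]^*L)\bigr).
\]
We write $\rho(s,s')$ for the rank of this tensor. It is the number of terms in the addition formula.

\begin{definition}\label{def:theta}
A \emph{theta function} on $H$ is a function of the form
\[
f(x)=s(\phi(x))/\eps(x),
\]
where $\phi:H\to G(k)$ is a homomorphism, $\pi:G\to B$ is a surjective homomorphism, $L$ is ample on $B$, $s\in H^0(G,\pi^*L)$, and $\eps$ is a quadratic frame of $L$ along $\pi\phi$. We say that it has \emph{at most $r$ terms} if these data can be chosen with $\rho(s,s)\le r$.
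\end{definition}

For $H=\Z$ and $k=\C$, the case $B=0$ includes the linear recurrence sequences multiplied by $q^{x^2}$. The case $G=B$ gives $e^{Q(x)}\vartheta(z+xv)$, with $Q$ a quadratic polynomial and $\vartheta$ a classical theta function.

Whether $\eps$ is quadratic depends only on $\pi^*L$, and not on $(B,L)$. Indeed, two trivializations on $G^3$ given by the theorem of the cube differ by a product of invertible functions of $x$, $u$ and $v$, and setting $u=v=0$ shows that the first factor is constant.

\begin{lemma}\label{lem:rank}
Let $f=s\circ\phi/\eps$ and $f'=s'\circ\phi/\eps$. The matrix $\bigl(f(x+y)f'(x-y)\bigr)_{x,y\in H}$ has rank at most $\rho(s,s')$, with equality if $\phi(H)$ is dense in $G$.
\end{lemma}

\begin{proof}
Since $\beta_{y,-y}$ is constant, $\eps(x+y)\eps(x-y)$ is $\eps(x)^2$ times a factor depending only on $y$. The matrix is therefore obtained by evaluating the tensor on $\phi(H)\times\phi(H)$ and rescaling rows and columns.
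\end{proof}

\section{The support of a function of finite rank}\label{sec:support}

We say that a set $C\subset\Gamma$ \emph{covers} a subgroup $H$ for $f$ if for every $h\in H$ there is $c\in C$ with $f(c+h)\ne0$. We need Freiman's theorem in the following form.

\begin{theorem}[Green--Ruzsa, Tao--Vu]\label{thm:freiman}
For every $r$ there is $\kappa(r)$ with the following property. If $A$ is a nonempty subset of a finite abelian group and $|A+A|\le r|A|$, then there are a subgroup $H$ with $|H|\le\kappa(r)|A|$ and a map $\nu:A\to\Z^e$, for some $e$, such that each fibre of $\nu$ lies in a coset of $H$ and
\[
a+b=a'+b'\ \Longrightarrow\ \nu(a)+\nu(b)=\nu(a')+\nu(b').
\]
\end{theorem}

Indeed, by \cite{GR} the set $A$ lies in a coset progression $H+P$ of bounded dimension and size $O_r(|A|)$. By \cite{TV} this progression can be taken $2$-proper, and $\nu$ gives the coordinates in $P$.

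\begin{proposition}\label{prop:support}
Let $f:\Gamma\to k$ be nonzero with $\rk f\le r$, and let $A$ be its support.
\begin{enumerate}
\item If $\Gamma$ is finite, then $A$ lies in at most $r$ cosets of a subgroup $H$ that is covered by a set of at most $r^2\kappa(r)$ elements.
\item If $\Gamma=\Z$, then either $|A|\le r$, or $\Z$ is covered by a finite set.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) \ The row $x$ of $M_c(f)$ is nonzero exactly when $2x+c\in A+A$. Each column has at most $|A|$ nonzero entries, and each nonzero row is nonzero on some member of a basis of columns. Summing over $c$ gives $|A+A|\le r|A|$. Take $H$ and $\nu$ from Theorem~\ref{thm:freiman}, order $\Z^e$ lexicographically, and choose $b\in A$ with $\nu(b)$ maximal.

Fix $c$. Let $a_1,a_2,\ldots\in A$ have distinct images under $\nu$ and satisfy $a_i+b=2x_i+c$ for some $x_i$. Put $y_i=x_i-b$. The $(x_i,y_j)$ entry of $M_c(f)$ is $f(u)f(v)$, where
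\[
u+v=a_i+b,\qquad u+b=v+a_j.
\]
For $i=j$ it is $f(a_i)f(b)\ne0$. Whenever it is nonzero, we have
\begin{equation}\label{eq:triangular}
2\nu(v)=2\nu(b)+\nu(a_i)-\nu(a_j),
\end{equation}
and so $\nu(a_i)\le\nu(a_j)$. This submatrix is triangular, so the number of the $a_i$ is at most $\rank M_c(f)$. Summing over $c$, we find $|\nu(A)|\le r$.

After a translation, $A_0=A\cap H$ has at least $|H|/(r\kappa(r))$ elements. Choose a maximal family of $t_j\in H$ such that the sets $A_0+2t_j$ are disjoint. It has at most $r\kappa(r)$ members, and each $h\in H$ satisfies $2(h-t_j)\in A_0-A_0$ for some $j$. Then the column $h-t_j$ of $M_0(f|_H)$ is nonzero. If the $x_l$ index a basis of the rows, it follows that $f(x_l+h-t_j)\ne0$ for some $l$. Thus the elements $x_l-t_j$ cover $H$.

(2) \ Suppose that $A$ contains $r+1$ points $a_i$, lying in an interval of length $\delta$. If $b\in A$ and $A$ misses $(b,b+\delta]$, then \eqref{eq:triangular}, with $\nu$ the identity, gives triangular submatrices of total size $r+1$. This is impossible. The same holds for $[b-\delta,b)$, so $\{0,\dots,\delta\}$ covers $\Z$.
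\end{proof}

\section{Algebraic group associated with a function of finite rank}\label{sec:group}

In this section $f:\Gamma\to k$ has finite rank, $f(0)\ne0$, and $H\subset\Gamma$ is a \emph{divisible} subgroup covered by a finite set $C$.

\subsection{The Zariski topology}

A \emph{form} of type $(d,e)$ on $H$ is a linear combination of functions
\[
h\longmapsto\prod_{i=1}^df(u_i+h)\prod_{j=1}^ef(v_j-h)\qquad(u_i,v_j\in\Gamma).
\]
A form on $H^n$ is a sum of products of forms in the separate variables, with a fixed type in each variable. The common zero sets of forms are the closed sets of a topology on $H^n$. A function is \emph{regular} if it is locally a quotient of forms of the same type. Regular maps to varieties are defined in the usual way.

For $u,v\in\Gamma$, the matrix $\bigl(f(u+x+y)f(v+x-y)\bigr)_{x,y\in H}$ is a submatrix of $M_{u-v}(f)$. Expressing it through its columns and rows, we get a finite sum
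\begin{equation}\label{eq:key}
f(u+x+y)f(v+x-y)=\sum_i P_i(x)Q_i(y),
\end{equation}
with $P_i$ of type $(2,0)$ and $Q_i$ of type $(1,1)$. We may also replace $(x,y)$ by $(-x,-y)$. Consequently, if $P$ has type $(d,e)$, then
\begin{equation}\label{eq:forms}
P(x+y)\,f(c+x-y)^d\,f(c'-x+y)^e\qquad(c,c'\in C)
\end{equation}
is a form on $H^2$. At each point, the last two factors are nonzero for some $c,c'$. Hence addition is continuous and pulls back regular functions to regular functions.

\begin{lemma}\label{lem:irred}
The spaces $H^n$ are irreducible. Finitely many translates of any nonempty open subset of $H$ have union $H$.
\end{lemma}

\begin{proof}
Let $P,Q$ be nonzero forms on $H$. By \eqref{eq:forms}, all translates of their zero sets are defined by elements of a single finite dimensional space $E$ of functions. The topology generated by these closed sets is coarser than the one induced by the evaluation map $H\to E^*$, so it is Noetherian. It is also invariant under translation, and the second assertion follows from quasi-compactness.

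Translations permute the finitely many irreducible components for this topology. A divisible group acts trivially on a finite set, so each component is all of $H$. Hence $PQ\ne0$. The graded ring of forms is thus a domain, and so are its tensor powers over $k$.
\end{proof}

In particular, two regular maps that agree on a nonempty open set agree wherever both are defined. Let $\K$ be the field of quotients of forms of the same type on $H$. The corresponding field for $H^2$ is $\operatorname{Frac}(\K\otimes\K)$.

\subsection{The group law}

\begin{lemma}\label{lem:weil}
Every finite subset of $\K$ lies in $\phi^*k(G)$ for some algebraic group $G$ and some regular homomorphism $\phi:H\to G(k)$ with dense image.
\end{lemma}

\begin{proof}
Enlarge the subset so that it is stable under $h\mapsto-h$, and let $\K_0$ be generated over $k$ by all its translates. For a member $F$ of the subset, write $F(x+y)=U/V$ with $U,V\in\K\otimes\K$. For $y$ in a nonempty open set, $\tau_y^*F$ lies in the field generated by the finitely many functions of $x$ occurring in $U$ and $V$. By Lemma~\ref{lem:irred}, $\K_0$ is contained in a finitely generated field. So it is finitely generated.

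Now let $F\in\K_0$ be arbitrary and again write $F(x+y)=U/V$. Expand $U=\sum e_jU_j$ and $V=\sum e_jV_j$, where $(e_j)$ is a basis of $\K$ over $\K_0$ and $U_j,V_j\in\K_0\otimes\K$. Since $\tau_y^*F\in\K_0$, we have $U_j(\cdot,y)=\tau_y^*F\cdot V_j(\cdot,y)$ for $y$ in a nonempty open set. Thus $F(x+y)=U_j/V_j$ for any $j$ with $V_j\ne0$. Repeating the argument in the second variable gives
\[
F(x+y)\in\operatorname{Frac}(\K_0\otimes\K_0).
\]
A variety with function field $\K_0$ therefore has a rational law of composition. It is commutative and associative because $H$ is. The map $(x,y)\mapsto(x+y,y)$ is birational because $\K_0$ is stable under $h\mapsto-h$. Weil's theorem gives $G$ with $k(G)=\K_0$.

Evaluating the coordinates of an affine open subset of $G$ gives a regular map $\phi_0:O\to G(k)$ with dense image, where $O\subset H$ is open and nonempty. By irreducibility, $\phi_0(x+y)=\phi_0(x)+\phi_0(y)$ whenever $x,y,x+y\in O$. Put
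\[
\phi(h)=\phi_0(x+h)-\phi_0(x),\qquad x\in O\cap(O-h).
\]
Given $x$ and $h$, we have $\phi_0(x+h)+\phi_0(y)=\phi_0(x)+\phi_0(y+h)$ for $y$ in a nonempty open set. So $\phi(h)$ is independent of $x$. It follows that $\phi$ is a regular homomorphism extending $\phi_0$.
\end{proof}

If $(G',\phi')$ is obtained from a larger subset, the inclusion of fields gives a surjective homomorphism $G'\to G$ carrying $\phi'$ to $\phi$. We call any group with a dense regular homomorphism from $H$ and such a map to $G$ an \emph{enlargement} of $G$. We keep the same notation for $\phi$ and for objects pulled back to an enlargement.

\subsection{The theta divisor}

\begin{proposition}\label{prop:core}
\begin{enumerate}
\item The restriction of $f$ to $H$ is a theta function $s\circ\phi/\eps$ with $\phi(H)$ dense in $G$.
\item For any finitely many $c\in\Gamma$, there are sections $s_c$ of $\pi^*L$ on an enlargement of $G$ such that $f(c+h)=s_c(\phi(h))/\eps(h)$ for all $h\in H$.
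\item There are finitely many sets of the form $\{P\ne0\}$, with union $H$, on each of which $\phi$ and $\eps$ are given by rational expressions in finitely many values $f(u\pm h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $F_c(h)=f(c+h)/f(h)\in\K$ and
\[
\Psi(x,y)=\frac{f(x+y)f(x-y)}{f(x)^2f(y)f(-y)}.
\]
By \eqref{eq:key}, both $\Psi$ and $F_c(x+y)\Psi(x,y)$ lie in $\K\otimes\K$. Choose $G$ so that $\Psi\in k(G)\otimes k(G)$.

Let $\mu:G\times G\to G$ be the addition. The \emph{$\mu$-part} of a divisor on $G\times G$ is the sum of its components that are pulled back by $\mu$, that is, invariant under all translations by $(t,-t)$. Its formation commutes with enlargement. A function of $x$ alone, or of $y$ alone, has no zero or pole of this kind. Hence the divisor of a nonzero element of $k(G)\otimes k(G)$ has effective $\mu$-part.

Write the $\mu$-part of $\div\Psi$ as $\mu^*Z$. Then $Z\ge0$. For the same reason, $\div F_c+Z\ge0$ on a suitable enlargement, unless $F_c=0$. Write $\mathcal O(Z)\simeq\pi^*L$ as in Lemma~\ref{lem:groups}(2), and let $s$ be a section with divisor $Z$. The sections $s_c=F_cs$ are then regular.

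Any $u\in H$ can be written $u=2t$ with $t\in H$, and
\[
\frac{\Psi(x+t,y+t)}{\Psi(x,y)}=\frac{F_u(x+y)}{F_t(x)^2F_t(y)F_{-t}(-y)}.
\]
Comparing $\mu$-parts gives
\begin{equation}\label{eq:translate}
\div s_u=\tau_{\phi(u)}^*Z\qquad(u\in H).
\end{equation}

The identity $s_c(\phi(h))f(c'+h)=s_{c'}(\phi(h))f(c+h)$ holds on a nonempty open set, hence on all of $H$. Since $C$ covers $H$, there is a unique vector $\eps(h)$ such that
\[
s_c(\phi(h))=f(c+h)\,\eps(h)\quad\text{for all }c\in\Gamma.
\]
By \eqref{eq:translate} and density, $s_u(\phi(h))\ne0$ for some $u\in H$. Thus $\eps(h)\ne0$.

By \eqref{eq:translate} again, $\tau_{\phi(u)}^*s=\sigma_us_u$, where $\sigma_u$ is a nowhere vanishing section of the pullback of an element of $\operatorname{Pic}^0(B)$. Then $\eps(h+u)/\eps(h)=\sigma_u(\phi(h))$ wherever $f(h+u)\ne0$. Both sides are regular, so this holds everywhere. Lemma~\ref{lem:groups}(1) now shows that $\eps$ is quadratic. This proves (1) and (2).

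For (3), use finitely many translates of the open set $O$ in Lemma~\ref{lem:weil}, and the formulas $\eps(h)=s_c(\phi(h))/f(c+h)$ with $c\in C$.
\end{proof}

\section{Functions of bounded rank}\label{sec:finite}

\subsection{Ultraproducts}

Let $f_i:\Gamma_i\to k_i$ $(i=1,2,\dots)$ have bounded rank. Let $H_i\subset\Gamma_i$ be subgroups with a bounded number of generators, covered by sets of bounded size. Fix a nonprincipal ultrafilter on the indices, and let $f,\Gamma,k,H$ be the ultraproducts. Then $k$ is algebraically closed, $f$ has finite rank, $H$ is covered by a finite set, and every $H/nH$ is finite.

Recall that a set or map is \emph{internal} if it is an ultraproduct. A countable family of internal sets with the finite intersection property has a common point; this is called saturation. Put $H^0=\bigcap_{n\ge1}nH$. Saturation gives the following facts.
\begin{enumerate}
\item[(a)] $H^0$ is divisible. (For $h\in H^0$ and $l\ge1$, intersect the sets $\{x\in nH\mid lx=h\}$.)
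\item[(b)] An internal subset of $H^j$ containing $(H^0)^j$ contains $(nH)^j$ for some $n$.
\item[(c)] If $H$ is a union of cosets $c+n_cH$, then it is a union of finitely many of them. (There are only countably many such cosets.)
\end{enumerate}

\begin{lemma}\label{lem:descent}
Suppose $f(0)\ne0$, and apply Proposition~\ref{prop:core} to $H^0$. For some $n$, the maps $\phi$ and $\eps$ extend to an internal homomorphism and an internal quadratic frame on $nH$, where $f=s\circ\phi/\eps$ still holds. For almost all $i$, the restriction of $f_i$ to $nH_i$ is a theta function with at most $\rank M_0(f)$ terms, given by data with the same $\dim G$, $\dim B$ and $h^0(B,L)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rank}, $\rho(s,s)\le\rank M_0(f)$. Spread out $G,\pi,B,L,s$, the addition formula for $s$, and the trivialization given by the theorem of the cube over a finitely generated subring of $k$. The inclusion of this subring is an ultraproduct of homomorphisms to the $k_i$. Specializing, we obtain data over $k_i$ with the same numerical invariants for almost all $i$. The sets of $k$-points of the original varieties are the ultraproducts of the sets of $k_i$-points.

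The expressions in Proposition~\ref{prop:core}(3) define internal maps on an internal set containing $H^0$. Additivity of $\phi$, quadraticity of $\eps$, and the equation $f=s\circ\phi/\eps$ are internal conditions in at most three variables. By (b) they hold on some $nH$. Hence they hold on $nH_i$ for almost all $i$.
\end{proof}

\subsection{Finite groups and sequences}

\begin{theorem}\label{thm:finite}
For all $r$ and $d$ there is a positive integer $n$ with the following property. Let $\Gamma$ be a finite abelian group with $d$ generators, $k$ an algebraically closed field, and $f:\Gamma\to k$ a function of rank at most $r$. Then $f$ is supported on at most $r$ cosets of a subgroup $H$ such that, for every $c\in\Gamma$, the function $h\mapsto f(c+h)$ on $nH$ is a theta function with at most $r$ terms. One can take $\dim G\le n$ and $h^0(B,L)\le n$.
\end{theorem}

\begin{proof}
Translates of a theta function, and its restrictions to subgroups, are theta functions with the same bounds. So the conclusion for $n$ implies the conclusion for all multiples of $n$. If the theorem is false, choose a counterexample $f_i$ for $n=i!$. Choose $H_i$ by Proposition~\ref{prop:support}(1), and form the ultraproduct.

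Let $c$ lie in one of the finitely many cosets of $H$ that meet the support of $f$. If $f$ vanishes on $c+H^0$, it vanishes on some $c+n_cH$ by (b). Otherwise we translate $f$ and apply Lemma~\ref{lem:descent}, which gives a theta function on some $c+n_cH$. By (c), finitely many of these cosets contain the support. If $n$ is a sufficiently large common multiple of the corresponding $n_c$, the conclusion holds with this $n$ for almost all $f_i$. This is a contradiction.
\end{proof}

\begin{corollary}
Let $p$ be a prime, sufficiently large in terms of $r$. A function on $\Z/p\Z$ that is nonzero at more than $r$ points has rank at most $r$ if and only if it is a theta function with at most $r$ terms.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:finite} we have $nH=H=\Z/p\Z$. The converse is Lemma~\ref{lem:rank}.
\end{proof}

\begin{theorem}\label{thm:Z}
Let $f:\Z\to k$ have rank at most $r$. Either $f$ is nonzero at no more than $r$ points, or there is $n\ge1$ such that each subsequence $h\mapsto f(c+nh)$ is a theta function with at most $r$ terms.
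\end{theorem}

\begin{proof}
Use Proposition~\ref{prop:support}(2), and repeat the second paragraph of the proof of Theorem~\ref{thm:finite} with $f_i=f$ and $H_i=\Z$.
\end{proof}

\section{Theta functions of minimal rank}\label{sec:minimal}

For the rest of the paper the base field is $\C$.

\subsection{The number of terms}

\begin{proposition}\label{prop:minimal}
Let $\pi:G\to B$ be a surjective homomorphism, $L$ ample on $B$, and $b=\dim B$. For nonzero $s,s'\in H^0(G,\pi^*L)$ we have $\rho(s,s')\ge2^b$. If equality holds, there is a surjective homomorphism from $G$ to a principally polarized abelian variety $(B',\Theta)$ of dimension $b$ such that $\div s$ and $\div s'$ are pullbacks of translates of $\Theta$.
\end{proposition}

\begin{proof}
By Rosenlicht's theorem, $\rho(s,s')$ depends only on the two divisors. Since $G$ is $2$-divisible, it does not change if we translate them independently.

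Suppose first that $G=B$. After such translations we may write
\[
s(z)=\sum_{n\in\Q^b}\alpha(n)\,\e\bigl(\tfrac12\Omega[n]+n\cdot z\bigr),
\]
where $\alpha$ is a function on $(\Q/\Z)^b$ with finite support $S$. Write $s'$ in the same way, with $\alpha'$ and $S'$. Then
\[
s(x+y)s'(x-y)=\sum_{l,n\in\Q^b}\alpha(l+n)\alpha'(l-n)\,
\e\bigl(\Omega[l]+2l\cdot x\bigr)\,\e\bigl(\Omega[n]+2n\cdot y\bigr).
\]
So $\rho(s,s')$ is the rank of the matrix $\bigl(\alpha(l+n)\alpha'(l-n)\bigr)$ indexed by $(\Q/\Z)^b$. This matrix has $2^b|S+S'|$ nonzero rows, and each column has at most $\min(|S|,|S'|)$ nonzero entries. Therefore
\[
\rho(s,s')\ge\frac{2^b\,|S+S'|}{\min(|S|,|S'|)}\ge2^b.
\]

If equality holds, $S$ and $S'$ are cosets of the same finite subgroup. Translating again, we may assume that $S=S'$ is a subgroup. The matrix then consists of $2^b$ diagonal blocks, indexed by $\frac12S/S$, and each block has rank one. Its $2\times2$ minors show that
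\[
\frac{\alpha(u+t)\,\alpha'(v+t)}{\alpha(u)\,\alpha'(v)}\qquad(u,v,t\in S)
\]
depends only on $t$ and $u+v$. Hence $\alpha$ and $\alpha'$ have the same constant second differences on $S$. On the lattice $\tilde S\subset\Q^b$ above $S$, both are therefore of the form $\lambda\,\e(\frac12Q[n]+n\cdot w)$, with the same real symmetric matrix $Q$. Thus $s$ and $s'$ are multiples of translates of Riemann's theta function for the lattice $\tilde S$ and the matrix $\Omega+Q$. The lattice of translations preserving its divisor contains the period lattice of $B$, and defines $B'$.

In general, let $R$ be the identity component of $\ker\pi$. We may replace $B$ by $G/R$. Let $V(s,s')$ be the span of the sections $y\mapsto s(x+y)s'(x-y)$ for $x\in G$. It has dimension $\rho(s,s')$, and is unchanged when $s$ and $s'$ are translated by the same element of $R$. By Borel's fixed point theorem, the closure of the $R$-orbit of $([s],[s'])$ contains a pair $([s_0],[s_0'])$ of eigenvectors. Since containment in a fixed subspace is a closed condition,
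\[
V(s_0,s_0')\subset V(s,s').
\]
The divisors of $s_0$ and $s_0'$ come from divisors on $B$ algebraically equivalent to $L$. The first case now gives the inequality.

If equality holds, the two spaces coincide, so every nonzero element of $V(s,s')$ has an $R$-invariant divisor. As $R$ is connected, $\div s$ and $\div s'$ are $R$-invariant. By Rosenlicht's theorem $s$ and $s'$ are eigenvectors, and the first case applies to them.
\end{proof}

\subsection{Quadratic frames}

Write $B=V/\Lambda$. Let $\mathcal H$ be the Hermitian form of $L$ and $E=\operatorname{Im}\mathcal H$. Using the Appell--Humbert factor of automorphy, a frame along $\psi:H\to B$ becomes a function $H\times_BV\to\C^\times$, and $\beta_{u,v}$ becomes its ordinary multiplicative second difference. In particular, for any frame,
\begin{equation}\label{eq:symmetric}
\beta_{u,v}(x+w)/\beta_{u,v}(x)\quad\text{is symmetric in }u,v,w.
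\end{equation}

\begin{lemma}\label{lem:isotropic}
Suppose that $L$ has a quadratic frame along $\psi$. Let $x,x'\in H$ be killed by $N$, and let $v,v'\in V$ lie above $\psi(x),\psi(x')$. Then $NE(v,v')\in\Z$.
\end{lemma}

\begin{proof}
Regard $v,v'$ as elements of $H\times_BV$. The second difference is a symmetric bicharacter $\beta$ on this group, and $\beta(v,\lambda)=\exp(\pi\mathcal H(v,\lambda))$ for $\lambda\in\Lambda$. Since $Nv,Nv'\in\Lambda$, the equation $\beta(v,Nv')=\beta(v',Nv)$ reads $\e(NE(v,v'))=1$.
\end{proof}

\begin{lemma}\label{lem:identify}
Let $L$ be a principal polarization on $B$, with $\dim B=g$ and nonzero section $s$. Let $\psi:\Gamma_D\to B$ be an injective homomorphism and $\eps$ a quadratic frame along $\psi$. Then $s\circ\psi/\eps$ is a theta vector of type $D$.
\end{lemma}

\begin{proof}
Write the image of the $j$th generator as $\lambda_j/d_j$ with $\lambda_j\in\Lambda$. By Lemma~\ref{lem:isotropic}, $d_i$ divides $E(\lambda_i,\lambda_j)$ for $i<j$. We can change each $\lambda_j$ modulo $d_j\Lambda$ so that they form half of a symplectic basis. To see this, first make $\lambda_g$ primitive and choose $\lambda'$ with $E(\lambda',\lambda_g)=1$. Subtract from each other $\lambda_i$ a multiple of $d_i\lambda'$ to make it orthogonal to $\lambda_g$. Then continue by induction in $\lambda_g^\perp/\Z\lambda_g$.

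We may thus write $B=\C^g/(\Omega_0\Z^g+\Z^g)$ and $\psi(x)=\Omega_0\xi$, where $\xi=D^{-1}x$. Up to a constant, $s$ is a translate $\vartheta(z_0+\,\cdot\,,\Omega_0)$ of Riemann's theta function. With $z=D^{-1}z_0$ and $\Omega=D^{-1}\Omega_0D^{-1}$, we have
\[
\theta_x(z,\Omega)=\e\bigl(\tfrac12\Omega_0[\xi]+\xi\cdot z_0\bigr)\,\vartheta(z_0+\Omega_0\xi,\Omega_0).
\]
The right side is $s(\psi(x))/\eps_0(x)$ for a quadratic frame $\eps_0$. The function $q=\eps_0/\eps$ on $\Gamma_D$ has constant second differences. On $\Z^g$ it therefore equals $q(0)\,\e(\frac12Q[n]+n\cdot w)$, with $Q$ real and symmetric. Inserting it into each term of \eqref{eq:theta}, we get
\[
s(\psi(x))/\eps(x)=q(0)\,\theta_x(z+w,\Omega+Q).\qedhere
\]
\end{proof}

\section{Equations for theta vectors}\label{sec:main}

For $u\in\Gamma_D$ and a character $\chi$ of $\Gamma_D$, put $(w_{u,\chi}a)_x=\chi(x)a_{x+u}$. We say that $a\in\C^{\Gamma_D}$ is \emph{$m$-general} if the vectors $w_{u,\chi}a$ are linearly independent for any $m$ distinct pairs $(u,\chi)$.

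\begin{theorem}\label{thm:main}
For every $g\ge1$ there is an integer $m\ge2$ such that, for every type $D$ with $d_1>m$, the following conditions on $a\in\C^{\Gamma_D}$ are equivalent.
\begin{enumerate}
\item $a$ is a theta vector of type $D$.
\item $a$ is $m$-general, and all minors of size $2^g+1$ of the Klein matrices $M_c(a)$ vanish.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and put $\Lambda=D\Z^g$. Multiplying two series \eqref{eq:theta} gives
\[
\theta_{x+y+c}\theta_{x-y}=\sum_{\eta\in\Lambda/2\Lambda}
\Bigl(\sum_{l\in2x+c+\eta+2\Lambda}\e\bigl(\tfrac14\Omega[l]+l\cdot z\bigr)\Bigr)
\Bigl(\sum_{n\in2y+c+\eta+2\Lambda}\e\bigl(\tfrac14\Omega[n]\bigr)\Bigr).
\]
So $\rank M_c(a)\le2^g$. The $\theta_x$ are a basis of sections of the $d_1$th power of an ample bundle on $\C^g/(\Omega\Lambda+\Z^g)$. The vectors $w_{u,\chi}a$ correspond to the distinct points $z+\Omega u+D^{-1}v$ with $u,v\in\Gamma_D$. By \cite{BS}, any $d_1-1$ distinct points impose independent conditions on the $d_1$th power of an ample bundle. Hence (2) holds for every $m<d_1$.

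Suppose now that the converse fails for every $m$. Then for each $i\ge2$ there is a type with $d_1>i$ and an $i$-general function $f_i$ on $\Gamma_i=\Gamma_D$ that satisfies the rank conditions but is not a theta vector. All these properties are invariant under translation, so we may assume $f_i(0)\ne0$.

Let $f:\Gamma\to k$ be the ultraproduct. Every $M_c(f)$ has rank at most $2^g$, and the functions $w_{u,\chi}f$, with $u\in\Gamma$ and $\chi$ internal, are linearly independent. The field $k$ is abstractly isomorphic to $\C$, so \S\ref{sec:minimal} applies over $k$. Put $\Gamma^0=\bigcap_n n\Gamma$. We reach a contradiction in five steps.

\smallskip
\emph{Step 1. The support.}
We have $\rk f_i\le4^g$. Let $H_i$ be as in Proposition~\ref{prop:support}(1). The functions $\chi f_i$ with $\chi$ trivial on $H_i$ span a space of dimension at most $4^g$. So $[\Gamma_i:H_i]\le4^g$ for large $i$, and $\Gamma_i$ itself is covered by a set of bounded size. Thus Proposition~\ref{prop:core} applies to $\Gamma^0$, and Lemma~\ref{lem:descent} applies with $H=\Gamma$. We use their notation.

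For each $l\ge1$, the functions $\chi f$ with $\chi$ trivial on $l\Gamma$ are independent, so the support of $f$ meets every coset of $l\Gamma$. By saturation it meets every coset of $\Gamma^0$. Hence $s_c\ne0$ for all $c\in\Gamma$.

\smallskip
\emph{Step 2. We have $\dim B\ge g$.}
Let $J$ be the kernel of the internal homomorphism $\pi\phi:n\Gamma\to B$. We claim that $J$ has finite exponent. Otherwise, by saturation, $J\cap\Gamma^0$ contains an element $u$ of infinite order. Since $\eps$ is quadratic and $\pi\phi(u)=0$, the function $\eps(h+u)/\eps(h)$ on $n\Gamma$ is a constant times an internal character. Extend this character to an internal character $\chi$ of $\Gamma$, and put $w=w_{u,\chi}$.

On the coset $c+\Gamma^0$, applying $w$ amounts to translating $s_c$ by $\phi(u)$ and multiplying by a constant. Since $\phi(u)$ maps to zero in $B$, the section $s_c$ lies in a finite dimensional space stable under this translation. So a nonzero polynomial in $w$ kills $f$ on $c+\Gamma^0$. By (b) and (c) of \S\ref{sec:finite}, a product of finitely many such polynomials kills $f$ on $\Gamma$. This contradicts the independence of the $w^jf$, and proves the claim.

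The kernels $J_i\subset n\Gamma_i$ therefore have bounded order for almost all $i$. The group $n\Gamma_i$ contains $(\Z/N_i\Z)^g$, where $N_i=d_1/\gcd(n,d_1)\to\infty$. By Lemma~\ref{lem:isotropic}, the image of this subgroup is isotropic for the commutator pairing of $L_i^{N_i}$. Hence
\[
N_i^{\,g}/|J_i|\le h^0(L_i^{N_i})=N_i^{\dim B}\,h^0(B,L),
\]
and $\dim B\ge g$ follows.

\smallskip
\emph{Step 3. A single theta divisor serves for all cosets.}
By Proposition~\ref{prop:minimal} and Lemma~\ref{lem:rank},
\[
2^g\le2^{\dim B}\le\rho(s_c,s)\le\rank M_c(f)\le2^g.
\]
Taking $c=0$, we may replace $G$ and $B$ by a principally polarized abelian variety $(B,\Theta)$ of dimension $g$, with $L=\mathcal O(\Theta)$ and $\div s=\Theta$. From now on $\phi$ denotes the map to $B$, and $\phi'$ the map to an enlargement.

For general $c$, the divisor of $s_c$ is the pullback of $\tau_z^*\Theta$ for some $z\in B$. So $\tau_z^*s=\sigma_cs_c$ with $\sigma_c$ nowhere vanishing, and
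\begin{equation}\label{eq:coset}
f(c+h)=\frac{s(z+\phi(h))}{\eps_c(h)},\qquad
\eps_c(h)=\sigma_c(\phi'(h))\,\eps(h)\qquad(h\in\Gamma^0).
\end{equation}
By Lemma~\ref{lem:groups}(1), $\eps_c$ is a quadratic frame of $\tau_z^*L$.

There is only one pair consisting of a point $z$ and a quadratic frame $\eps_c$ that satisfies the first equation of \eqref{eq:coset}. Indeed, for $y\in\Gamma^0$ the function
\[
h\longmapsto f(c+h+y)f(c+h-y)/f(c+h)^2
\]
comes from a rational function on $B$. For general $y$ its polar divisor is $2\tau_z^*\Theta$, which determines $z$. The frame is then determined wherever $f(c+h)\ne0$. By density, every point of $c+\Gamma^0$ is a vertex of a three dimensional parallelepiped in that coset with $f$ nonzero at the other seven vertices. Quadraticity determines the frame at that point.

Write $z(c)$ for $z$, and put $\eps(c)=\eps_c(0)$. By uniqueness, $z(c+h)=z(c)+\phi(h)$ and $\eps(c+h)=\eps_c(h)$ for $h\in\Gamma^0$. We have thus extended $\phi$ and $\eps$ to $\Gamma$ in such a way that
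\begin{equation}\label{eq:global}
f(x)=s(z(x))/\eps(x)\qquad(x\in\Gamma).
\end{equation}

\smallskip
\emph{Step 4. The map $z$ is a homomorphism, and $\eps$ is quadratic on $\Gamma$.}
Fix $u,v\in\Gamma$. The functions $x\mapsto f(x+u+y)f(x+v-y)$ with $y\in\Gamma$ span a space of dimension at most $2^g$. Those with $y\in\Gamma^0$ already span it, because $\rho(s_u,s_v)\ge2^g$. Taking $y=v$, we obtain $\lambda_j\in k$ and $y_j\in\Gamma^0$ with
\[
f(x)f(x+u+v)=\sum_j\lambda_jf(x+u+y_j)f(x+v-y_j)\qquad(x\in\Gamma).
\]
By \eqref{eq:global}, this reads
\begin{equation}\label{eq:relation}
\frac{s(z(x))\,s(z(x+u+v))}{\beta_{u,v}(x)}
=\sum_j\lambda_j\frac{s\bigl(z(x+u)+\phi(y_j)\bigr)\,s\bigl(z(x+v)-\phi(y_j)\bigr)}{\gamma_j(x)},
\end{equation}
where $\beta_{u,v}$ is defined by the same formula as before and
\[
\gamma_j(x)=\frac{\eps(x+u+y_j)\,\eps(x+v-y_j)}{\eps(x+u)\,\eps(x+v)}.
\]

Let $x=c+h$ run through a coset of $\Gamma^0$. By \eqref{eq:coset} and Lemma~\ref{lem:groups}(1), each $\gamma_j$ is constant there. So the right side of \eqref{eq:relation} is the value at $\phi(h)$ of a section $T$ of $\tau_{z(c+u)}^*L\otimes\tau_{z(c+v)}^*L$ on $B$. Also, $\beta_{u,v}(x)$ is the value at $\phi'(h)$ of
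\[
\sigma_c\,\sigma_{c+u+v}/(\sigma_{c+u}\,\sigma_{c+v}),
\]
which vanishes nowhere on an enlargement. By density, $T$ and $\tau_{z(c)}^*s\cdot\tau_{z(c+u+v)}^*s$ have the same divisor on the enlargement, hence on $B$. Therefore $\beta_{u,v}$ is constant on the coset, and the theorem of the square gives
\[
z(c)+z(c+u+v)=z(c+u)+z(c+v).
\]
Since $z(0)=0$, the map $z$ is a homomorphism.

We now know that every $\beta_{u,v}$ is invariant under $\Gamma^0$. By \eqref{eq:symmetric}, $\beta_{y,w}$ is constant on all of $\Gamma$ whenever $y\in\Gamma^0$ and $w\in\Gamma$. In particular
\[
\gamma_j(x)=\beta_{y_j,\,u-v+y_j}(x+v-y_j)
\]
is constant on $\Gamma$. The right side of \eqref{eq:relation} is then the value at $z(x)$ of one section on $B$, the same for all cosets. By the case $c=0$, this section is a constant multiple of $s\cdot\tau_{z(u+v)}^*s$. So $\beta_{u,v}$ takes the same value on every coset, and $\eps$ is quadratic.

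\smallskip
\emph{Step 5. Return to finite level.}
By the uniqueness in Step 3, $z$ agrees on $n\Gamma$ with the internal homomorphism of Lemma~\ref{lem:descent}. Since $n\Gamma$ has finite index, $z$ is internal. The frame is internal too: it equals $s\circ z/f$ where $f\ne0$, and elsewhere it is obtained from these values by the parallelepiped rule of Step 3.

Hence, for almost all $i$, we have $f_i=s_i\circ z_i/\eps_i$. Here $z_i$ is a homomorphism from $\Gamma_i$ to a principally polarized abelian variety of dimension $g$, and $\eps_i$ is a quadratic frame. If $z_i(u)=0$, then $\eps_i(x+u)/\eps_i(x)$ is a constant times a character $\chi$, and $w_{u,\chi}f_i$ is proportional to $f_i$. This forces $u=0$. By Lemma~\ref{lem:identify}, $f_i$ is a theta vector, which is the desired contradiction.
\end{proof}

\begin{corollary}\label{cor:null}
Let $d_1>m$. The $m$-general solutions of
\[
\rank M_c(a)\le2^g\quad(c\in\Gamma_D),\qquad a_{-x}=\pm a_x\quad(x\in\Gamma_D),
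\]
with a sign independent of $x$, are exactly the vectors of theta constants: the nonzero multiples of $(\theta_x(z,\Omega))_x$ with $2z\in\Omega D\Z^g+\Z^g$.
\end{corollary}

\begin{proof}
We have $\theta_{-x}(z,\Omega)=\theta_x(-z,\Omega)$, and the $\theta_x$ embed the abelian variety.
\end{proof}

\section{Comparison with the classical equations}\label{sec:examples}

\subsection{Odd case}
Let $D=NI_g$ with $N$ odd. There is then only one Klein matrix to consider. For an odd vector it is skew, and the minors can be replaced by the Pfaffians of size $2^g+2$. These are Klein's quartics for $g=1$, and sextics for $g=2$.

Some hypothesis of general position is needed, even at prime level. For $g\ge2$, take a theta vector of type $(1,\dots,1,N)$, and extend it by zero from a cyclic subgroup to $(\Z/N\Z)^g$. Its rank is still at most $2^g$. It is fixed by multiplication by a nontrivial character, so it is not a theta vector of type $D$. Such solutions are covered by Theorem~\ref{thm:finite}, with $H\ne\Gamma$.

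\subsection{Even case}
Let $d_1$ be even. Riemann's relations, in Mumford's form, imply that for each $c$ and each character $\chi$ of $\Gamma_D[2]$ the matrix
\[
\Bigl(\sum_{\eta\in\Gamma_D[2]}\chi(\eta)\,a_{x+y+c+\eta}\,a_{x-y+\eta}\Bigr)_{x,y}
\]
has rank at most one. The average of these $2^g$ matrices is $M_c(a)$. Thus, for $d_1>m$, an even solution of Riemann's relations is a vector of theta constants exactly when it is $m$-general.

For $g=1$ and $D=N$, the functions $\theta_k^{(N)}(z,\tau)$ of \cite{KK} equal $\theta_k\bigl(-z-\frac{1+\tau}2,\frac\tau N\bigr)$ up to a common factor. The two families of quadrics found there for even $N$ express the linear relations among the columns of $M_0$ and $M_1$. The four extraneous lines at level $6$ consist of eigenvectors of the operators $w_{u,\chi}$ of order $3$, so their points already fail to be $2$-general.

\end{document}
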